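\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\hG}{\widehat{\mathbb{G}}}
\newcommand{\hp}{\widehat{\varphi}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Dom}{Dom}

\begin{document}

\title[$L_p$-$L_q$ Fourier multipliers without traces]{$L_p$-$L_q$ Fourier multipliers on quantum groups with non-tracial Haar weights}
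\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1<p\le 2\le q<\infty$ and $1/r=1/p-1/q>0$. We prove H\"ormander's $L_p$-$L_q$ multiplier theorem on every locally compact quantum group $\GG$:
\[
\|m_x:L_p(\hG,\hp)\to L_q(\hG,\hp)\|\le 8\sqrt{p'q}\,\max\{\|x\|_{r,\infty},\|x^*\|_{r,\infty}\}.
\]
The order $\sqrt{p'q}$ is optimal. This removes both traciality assumptions from a theorem of H.~Zhang and answers his question on non-unimodular groups. For groups, and for all Kac algebras, less is required of the symbol: it need only be in weak $L_r$ on each dyadic level set of the modular function, uniformly. This localization fails for quantum $SU(2)$. We also show that the Paley and Lorentz-space inequalities used in the earlier proofs fail on every non-unimodular group, and we find the Lorentz index that survives.
\end{abstract}

\maketitle

\section{Introduction}

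A function $\phi$ on $\mathbb{R}^n$ determines a \emph{Fourier multiplier} $m_\phi$ through $\widehat{m_\phi f}=\phi\widehat f$. Unless stated otherwise, our exponents satisfy
\begin{equation}\label{eq:exponents}
1<p\le 2\le q<\infty,\qquad 1/r=1/p-1/q>0,
\end{equation}
and $p'$ is the exponent conjugate to $p$. The symbol $\precsim$ denotes an inequality up to a constant, whose dependence is recorded in subscripts. H\"ormander \cite[Theorem 1.11]{Hor} showed that $m_\phi$ maps $L_p(\mathbb{R}^n)$ to $L_q(\mathbb{R}^n)$ as soon as $\phi\in L_{r,\infty}(\mathbb{R}^n)$.

His argument rests on a Paley-type inequality. It was carried over to separable unimodular groups by Akylzhanov and Ruzhansky \cite{AR}, and to compact quantum groups of Kac type by Akylzhanov, Majid and Ruzhansky \cite{AMR}. Zhang unified these results by means of Hausdorff--Young inequalities in Lorentz spaces.

\begin{thm}[{\cite[Theorem 1.3]{Zha}}]\label{thm:zhang}
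Let $\GG$ be a locally compact quantum group whose left Haar weight $\varphi$ and dual left Haar weight $\hp$ are traces. Then
\[
\|m_x:L_p(\hG,\hp)\to L_q(\hG,\hp)\|\precsim_{p,q}\|x\|_{L_{r,\infty}(\GG,\varphi)}.
\]
\end{thm}

The later abstract treatment of Ruzhansky and Tulenov \cite{RT} also assumes tracial Haar weights. The obstacle is that real interpolation does not reproduce the $L_p$-spaces of a general weight. Complex interpolation still handles symbols in strong $L_r$, and Zhang asked whether weak $L_r$ suffices when $\GG$ is a non-unimodular group \cite[Section 4.3]{Zha}.

Our first result makes no assumption on either weight. For a closed densely defined operator $x$ affiliated with the von Neumann algebra $\M$ of $\GG$, put
\begin{equation}\label{eq:weak}
\|x\|_{r,\infty}:=\sup_{t>0}\,t\,\varphi\big(\chi_{(t,\infty)}(|x|)\big)^{1/r}.
\end{equation}
For a trace this is the usual weak $L_r$ quasi-norm. We have $\|x^*\|_{r,\infty}=\|x\|_{r,\infty}$ if $\varphi$ is a trace or $x$ is normal.

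\begin{thm}\label{thm:main}
Let $\GG$ be any locally compact quantum group, and let $\beta=r(1/p-1/2)\in[0,1]$. Then
\[
\|m_x:L_p(\hG,\hp)\to L_q(\hG,\hp)\|\le 8\sqrt{p'q}\;\|x^*\|_{r,\infty}^{\beta}\,\|x\|_{r,\infty}^{1-\beta}
\]
whenever the right hand side is finite. A factor with exponent $0$ is omitted.
\end{thm}

The spaces and the multiplier are defined in Sections \ref{sec:prelim} and \ref{sec:fourier}. Our second result says that, for Kac algebras, non-unimodularity enlarges the class of admissible symbols. In a Kac algebra the spectral projections $z_n=\chi_{[2^n,2^{n+1})}(\widehat\nabla)$ of the modular operator of $\hp$ lie in the centre of $\M$.

\begin{thm}\label{thm:kac}
Let $\GG$ be a Kac algebra, not necessarily unimodular. With $\beta$ as above,
\[
\|m_x:L_p(\hG,\hp)\to L_q(\hG,\hp)\|\precsim_{p,q}
\Big(\sup_{n\in\Z}\|x^*z_n\|_{r,\infty}\Big)^{\beta}\Big(\sup_{n\in\Z}\|xz_n\|_{r,\infty}\Big)^{1-\beta}.
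\]
\end{thm}

Let $G$ be a locally compact group with left Haar measure $\mu$ and modular function $\delta$, and set $G_n=\{2^n\le\delta<2^{n+1}\}$. The two theorems answer Zhang's question, in a stronger form than was asked.

\begin{cor}\label{cor:group}
For every locally compact group $G$,
\begin{align*}
\|m_\phi:L_p(\widehat G,\hp)\to L_q(\widehat G,\hp)\|&\le 8\sqrt{p'q}\,\|\phi\|_{L_{r,\infty}(G,\mu)},\\
\|m_\phi:L_p(\widehat G,\hp)\to L_q(\widehat G,\hp)\|&\precsim_{p,q}\sup_{n\in\Z}\|\phi1_{G_n}\|_{L_{r,\infty}(G,\mu)}.
\end{align*}
\end{cor}

For instance, $1_E$ is an $L_p$-$L_q$ multiplier whenever $\sup_n\mu(E\cap G_n)<\infty$, even if $\mu(E)=\infty$. Our third result determines the best constant in Theorem \ref{thm:main} up to an absolute factor.

\begin{thm}\label{thm:sharp}
Let $G=\mathbb{Q}_2\rtimes\Z$, with $\Z$ acting by powers of $2$. For all $p,q$ as in \eqref{eq:exponents} there is a bounded, compactly supported $\phi\ne0$ with
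\[
\|m_\phi:L_p(\widehat G,\hp)\to L_q(\widehat G,\hp)\|\ge\frac{\sqrt{p'q}}{320}\,\|\phi\|_{L_{r,\infty}(G,\mu)}.
\]
\end{thm}

The last result explains why a different proof is needed. For $f\in L_2(G)$, let $\|f\|_{(p)}\in[0,\infty]$ denote the norm in $L_p(\widehat G,\hp)$ of the Fourier transform of $f$.

\begin{thm}\label{thm:HY}
Let $G$ be a locally compact group and $2<q<\infty$.
\begin{enumerate}
\item For all $f\in L_2(G)$,
\[
\|f\|_{(q)}\le4\sqrt q\,\|f\|_{L_{q',2}(G)},\qquad
\|f\|_{(q)}\precsim_q\Big(\sum_{n\in\Z}\|f1_{G_n}\|^2_{L_{q',2}(G)}\Big)^{1/2}.
\]
\item If $G$ is not unimodular, then $\|f\|_{(q)}\precsim\|f\|_{L_{q',u}(G)}$ fails for every $u>2$.
\item If $G$ is not unimodular, $1<p<2$ and $1/s=2/p-1$, then the Paley-type inequality $\|\phi f\|_{L_p(G)}\precsim\|\phi\|_{L_{s,\infty}(G)}\|f\|_{(p)}$ fails.
\end{enumerate}
\end{thm}

For unimodular $G$, the inequality in (2) with $u=q$ is the main tool of \cite{Zha}, and the one in (3) is a case of \cite[Theorem 1.4]{Zha}.

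We replace real interpolation by almost orthogonality. A dyadic decomposition of the symbol splits the image of the multiplier into pieces $y_k\in L_q$. Without a trace we lose control of the products $y_k^*y_l$, but the products $y_ky_l^*$ still decay geometrically in $|k-l|$, and this suffices. The scheme is modelled on the Cotlar--Stein lemma and on the classical deduction of Sobolev inequalities from Bernstein inequalities; see also Rumin \cite{Rum} for Sobolev inequalities obtained from $L_\infty$-bounds on spectral projections. For Theorem \ref{thm:kac} we use the same argument a second time, on the adjoints.

Section \ref{sec:prelim} fixes notation for $L_p$-spaces of weights and for quantum groups. Section \ref{sec:fourier} defines the multipliers and establishes the basic inequalities. The theorems are proved in Section \ref{sec:proof}, which also contains examples.

\section{Preliminaries}\label{sec:prelim}

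\subsection{Noncommutative $L_p$-spaces associated with a weight}
Let $\omega$ be a normal semifinite faithful weight on a von Neumann algebra $\N$. Write $\n_\omega=\{a:\omega(a^*a)<\infty\}$, let $\Lambda:\n_\omega\to H$ be the GNS map, and let $\nabla,J,\sigma$ be the modular objects. We use the following standard facts \cite{Tak}. First,
\begin{equation}\label{eq:J}
JaJ\Lambda(b)=bJ\Lambda(a),\qquad a,b\in\n_\omega.
\end{equation}
Second, if $a\in\n_\omega$ and $h\in L_1(\mathbb{R})$, then $\int h(t)\sigma_t(a)\,dt$ lies in $\n_\omega$, with image $\int h(t)\nabla^{it}\Lambda(a)\,dt$. Third, if $\Lambda(a)\in\Dom\nabla^{1/2}$, then $a^*\in\n_\omega$ and $\Lambda(a^*)=J\nabla^{1/2}\Lambda(a)$.

We realize $L_p(\N)$ as Haagerup's space \cite{Ter81}, which consists of measurable operators affiliated with $\N\rtimes_\sigma\mathbb{R}$. H\"older's inequality holds, the norms are monotone on positive elements, and $\|y\|_p^2=\|y^*\|_p^2=\|yy^*\|_{p/2}$. For $1<p<\infty$, the spaces $L_p$ and $L_{p'}$ are dual to each other through the functional $\tr$ on $L_1$.

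Let $D$ be the density of $\omega$. It is a positive nonsingular self-adjoint operator affiliated with the crossed product, and $\sigma_t(a)=D^{it}aD^{-it}$. If $a$ is entire for $\sigma$, then
\begin{equation}\label{eq:commute}
aD^\alpha\subset D^\alpha\sigma_{i\alpha}(a),\qquad\alpha\ge0.
\end{equation}
For $a\in\n_\omega$ and $2\le q<\infty$, the operator $aD^{1/q}$ is closable. Its closure, for which we use the same symbol, belongs to $L_q(\N)$ and has adjoint $D^{1/q}a^*$. These elements are dense in $L_q(\N)$, and $\Lambda(a)\mapsto aD^{1/2}$ extends to a unitary $H\to L_2(\N)$. See \cite[Theorems 23 and 26]{Ter82} and \cite[Section 2]{Cas} for the equivalent spatial picture, and \cite{GL} for Haagerup's.

The next lemma is standard. We include a proof because $D$ need not be measurable.

\begin{lem}\label{lem:basic}
Let $a,b\in\n_\omega$.
\begin{enumerate}
\item $\|aD^{1/q}\|_q\le\|a\|^{1-2/q}\|\Lambda(a)\|^{2/q}$ for $2\le q\le\infty$.
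\item For $\alpha,\gamma\in[0,1/2]$, the product $(aD^\alpha)(bD^\gamma)^*$ depends on $\alpha,\gamma$ only through $\alpha+\gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $B=|D^{1/2}a^*|$, so that $\|B\|_2=\|\Lambda(a)\|$ and $\|D^{1/2}a^*v\|=\|Bv\|$ on $\Dom B$. The Heinz--Kato inequality \cite{Kat} gives $\|D^{\theta/2}a^*v\|\le\|a\|^{1-\theta}\|B^\theta v\|$ on $\Dom B^\theta$ for $0\le\theta\le1$. Thus $|D^{1/q}a^*|^2\le\|a\|^{2-4/q}B^{4/q}$, and we take norms in $L_{q/2}$.

(2) Fix two pairs $(\alpha,\gamma)$ with the same sum. Suppose that, for both pairs, $v$ is in the domain of the composition $(aD^\alpha)\circ(D^\gamma b^*)$ and $w\in\Dom(D^\alpha a^*)$. For both pairs,
\[
\langle(aD^\alpha)(bD^\gamma)^*v,w\rangle=\langle D^\gamma b^*v,D^\alpha a^*w\rangle=\int t^{\alpha+\gamma}\,d\langle E_D(t)b^*v,a^*w\rangle,
\]
where $E_D$ is the spectral measure of $D$. The admissible $v$, and likewise the admissible $w$, form a $\tau$-dense subspace, $\tau$ being the trace of the crossed product. Measurable operators that agree on a $\tau$-dense subspace are equal.
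\end{proof}

To let one operator act between different $L_p$-spaces, we identify a part of each with a part of $H$. For $2\le q<\infty$ the map $\Lambda(a)\mapsto aD^{1/q}$ is closable. Indeed, if $\Lambda(a_j)\to0$ and $a_jD^{1/q}\to y$, then
\[
y(bD^{1/2})^*=\lim_j\,(a_jD^{1/2})(bD^{1/q})^*=0,\qquad b\in\n_\omega,
\]
so $y=0$. Denote the closure by $\iota_q:H_q\to L_q(\N)$, where $H_q\subset H$. For $1<p<2$, let $H_p$ consist of those $\xi\in H$ for which there is a (necessarily unique) $\iota_p(\xi)\in L_p(\N)$ with
\[
\tr\big(\iota_p(\xi)\iota_{p'}(\eta)^*\big)=\langle\xi,\eta\rangle,\qquad\eta\in H_{p'}.
\]
In other words, $\iota_p$ is the inverse of the adjoint of $\iota_{p'}$. Formally $\iota_p(\Lambda(a))=aD^{1/p}$ for every $p$; this is the left embedding of Kosaki and Izumi \cite{Kos,Izu}.

Put $\|\xi\|_{(p)}=\|\iota_p(\xi)\|_p$ for $\xi\in H_p$, and $\|\xi\|_{(p)}=\infty$ otherwise. A closed densely defined operator between reflexive spaces has a densely defined adjoint and equals its second adjoint. Hence, for all $1<p<\infty$, the range of $\iota_p$ is dense and
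\begin{equation}\label{eq:duality}
\|\eta\|_{(p')}=\sup\{|\langle\xi,\eta\rangle|:\|\xi\|_{(p)}\le1\},\qquad\eta\in H.
\end{equation}

Finally, let $P$ be a $\sigma$-invariant projection with $\omega(P)<\infty$, and let $d=DP\in L_1(\N)$. Then
\begin{equation}\label{eq:corner}
\iota_p(\Lambda(a))=ad^{1/p},\qquad a\in\N P,\quad1<p<\infty.
\end{equation}
This is clear for $p\ge2$. For $p<2$ it follows from the identity $ad^{1/p}(bD^{1/p'})^*=adb^*=ad^{1/2}(bD^{1/2})^*$, $b\in\n_\omega$.

\subsection{Locally compact quantum groups}
Let $\GG=(\M,\Delta,\varphi,\psi)$ be a locally compact quantum group \cite{KV00,KV03}. Let $\Lambda_\varphi:\n_\varphi\to H$ be the GNS map of $\varphi$, $J_\varphi$ its modular conjugation, and $W$ the multiplicative unitary. The algebra $\widehat\M$ of the dual is generated by the operators $\lambda(\rho)=(\rho\otimes\mathrm{id})W$, $\rho\in\M_*$, and $\|\lambda(\rho)\|\le\|\rho\|$. The weight $\hp$ has a GNS map $\widehat\Lambda$ into the same space $H$. By its construction,
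\begin{equation}\label{eq:dualweight}
\rho(y^*)=\langle\xi,\Lambda_\varphi(y)\rangle\ \text{ for all }y\in\n_\varphi
\quad\Longrightarrow\quad
\lambda(\rho)\in\n_{\hp},\ \ \widehat\Lambda(\lambda(\rho))=\xi.
\end{equation}
For a quantum group, the symbols $D$, $\iota_p$ and $\|\cdot\|_{(p)}$ always refer to $(\N,\omega,\Lambda)=(\widehat\M,\hp,\widehat\Lambda)$, and $L_p(\hG,\hp)=L_p(\widehat\M)$.

\begin{example}[Kac algebras]\label{ex:kac}
If $\GG$ is a Kac algebra, the modular operator $\widehat\nabla$ of $\hp$ is affiliated with the centre of $\M$ \cite[Section 3.6]{ES}. We use nothing else about Kac algebras.
\end{example}

\begin{example}[Locally compact groups]
A locally compact group $G$ gives a Kac algebra with $\M=L_\infty(G,\mu)$ and $H=L_2(G,\mu)$. Here $\widehat\M$ is generated by the left translations $\lambda_g$, and $\widehat\Lambda(\lambda(f))=f$ for $f\in L_1\cap L_2$, where $\lambda(f)=\int f(g)\lambda_g\,d\mu(g)$. With the convention $\mu(Eg)=\delta(g)\mu(E)$, the operator $\widehat\nabla$ is multiplication by $\delta$. Thus $z_n=1_{G_n}$ and
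\begin{equation}\label{eq:Dlambda}
D^\alpha\lambda_g=\delta(g)^\alpha\lambda_gD^\alpha .
\end{equation}
The Lorentz quasi-norms on $G$ are $\|f\|_{a,u}=\|t^{1/a}f^*(t)\|_{L_u(dt/t)}$, where $f^*$ is the decreasing rearrangement of $|f|$ with respect to $\mu$.
\end{example}

\section{Fourier transform and almost orthogonality}\label{sec:fourier}

\subsection{A brief history}
The Hausdorff--Young inequality $\|f\|_{(q)}\le\|f\|_{L_{q'}(G)}$ is due to Kunze \cite{Kun} for unimodular groups and to Terp \cite{Ter17} in general. Cooney \cite{Coo} and Caspers \cite{Cas} proved it for locally compact quantum groups. Caspers also showed that the Fourier transform singles out the left embedding, which is why we use it. More recently, Youn \cite{You} and Wu and Yang \cite{WYa,WYb} studied twisted Fourier transforms and best constants without traciality. These results concern the strong $L_p$ scale. Since $q'<2$, both estimates in Theorem \ref{thm:HY}(1) refine Terp's inequality, up to the constant. The second is reminiscent of Kellogg's mixed-norm refinement on the circle \cite{Kel}.

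\subsection{Fourier multipliers}
Since $\Lambda_\varphi$ and $\widehat\Lambda$ share the space $H$, the $L_2$-Fourier transform $\F$ is the identity of $H$, and a multiplier is simply a multiplication operator on $H$.

\begin{defn}
For $x\in\M$, let $m_x=J_\varphi x^*J_\varphi$, which is right multiplication by $x$. It is an \emph{$L_p$-$L_q$ Fourier multiplier} if $\|m_x\xi\|_{(q)}\le C\|\xi\|_{(p)}$ for all $\xi\in H_p$. The extension of $\iota_p(\xi)\mapsto\iota_q(m_x\xi)$ to $L_p(\hG,\hp)$ is then also denoted by $m_x$.

For unbounded $x$, put $x_j=x\chi_{[0,j]}(|x|)$. We require that the $m_{x_j}$ be $L_p$-$L_q$ Fourier multipliers which converge strongly, and we call the limit $m_x$.
\end{defn}

On a group, $m_\phi$ is multiplication by $\phi$ on $L_2(G)$, that is, $\lambda(f)D^{1/p}\mapsto\lambda(\phi f)D^{1/q}$. For tracial weights, $m_x$ is the map $\F(y)\mapsto\F(yx)$, one of the two versions in \cite{Zha}. The other is treated in Remark \ref{rem:left}.

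For general $(\N,\omega)$, we say that a projection $E\in B(H)$ has \emph{size at most $v$} if every $\xi\in EH$ equals $\Lambda(a)$ for some $a\in\n_\omega$ with $\|a\|\le v^{1/2}\|\xi\|$. By Lemma \ref{lem:basic}(1), this implies
\begin{equation}\label{eq:nik}
\|\xi\|_{(u)}\le v^{1/2-1/u}\|\xi\|,\qquad\xi\in EH,\quad2\le u\le\infty,
\end{equation}
where $\|\Lambda(a)\|_{(\infty)}=\|a\|$. Put $z_n=\chi_{[2^n,2^{n+1})}(\nabla)$. We say that $E$ has \emph{local size at most $v$} if it commutes with all $z_n$ and each $Ez_n$ has size at most $v$.

The following Nikolskii-type estimate is our link with quantum groups. We claim no novelty for it; compare \cite{JLW} and \cite[Section 8]{WYb}.

\begin{lem}\label{lem:size}
If $e\in\M$ is a projection with $\varphi(e)<\infty$, then $J_\varphi eJ_\varphi$ has size at most $\varphi(e)$ with respect to $(\widehat\M,\hp)$.
\end{lem}

\begin{proof}
Let $\xi=J_\varphi eJ_\varphi\xi$ and $\rho=\langle\,\cdot\,\xi,J_\varphi\Lambda_\varphi(e)\rangle\in\M_*$. By \eqref{eq:J}, for $y\in\n_\varphi$,
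\[
\rho(y^*)=\langle\xi,yJ_\varphi\Lambda_\varphi(e)\rangle=\langle\xi,J_\varphi eJ_\varphi\Lambda_\varphi(y)\rangle=\langle\xi,\Lambda_\varphi(y)\rangle.
\]
So $\xi=\widehat\Lambda(\lambda(\rho))$ by \eqref{eq:dualweight}, and $\|\lambda(\rho)\|\le\|\rho\|\le\varphi(e)^{1/2}\|\xi\|$.
\end{proof}

\subsection{Almost orthogonality}
In this subsection $(\N,\omega)$ is arbitrary.

\begin{lem}\label{lem:AO}
Let $2<q<\infty$, $0<\eps\le\min\{1/q,1/2-1/q\}$ and $1/q_\pm=1/q\pm\eps$. Let $v_k=2^{\kappa k}v_0$ with $v_0>0$ and $\kappa\neq0$. If $(\eta_k)_{k\in\Z}$ is a finitely supported family in $\Lambda(\n_\omega)$ with
\[
\|\eta_k\|_{(q_+)}\le c_kv_k^{-\eps},\qquad\|\eta_k\|_{(q_-)}\le c_kv_k^{\eps},
\]
then
\[
\Big\|\sum_k\eta_k\Big\|_{(q)}^2\le\Big(1+\frac3{|\kappa|\eps}\Big)\sum_kc_k^2.
\]
\end{lem}

\begin{proof}
Write $\eta_k=\Lambda(a_k)$ and $y_k=a_kD^{1/q}$. By Lemma \ref{lem:basic}(2),
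\[
y_ky_l^*=(a_kD^{1/q_+})(a_lD^{1/q_-})^*=(a_kD^{1/q_-})(a_lD^{1/q_+})^*.
\]
Apply H\"older's inequality to both expressions and keep the better bound. This gives $\|y_ky_l^*\|_{q/2}\le c_kc_l2^{-|\kappa|\eps|k-l|}$. Therefore
\[
\Big\|\sum_ky_k\Big\|_q^2=\Big\|\sum_{k,l}y_ky_l^*\Big\|_{q/2}\le\sum_{m\in\Z}2^{-|\kappa|\eps|m|}\sum_kc_k^2.
\]
It remains to note that $\sum_m2^{-t|m|}=1+2/(2^t-1)\le1+3/t$ for $t>0$.
\end{proof}

Applied to adjoints, the lemma shows that \eqref{eq:nik} survives for $u<\infty$ when only the local size is controlled.

\begin{lem}\label{lem:local}
Let $E$ have local size at most $v$, and let $\xi\in EH$ satisfy $z_n\xi=0$ for all but finitely many $n$. Then $\xi\in\Lambda(\n_\omega)$ and
\[
\|\xi\|_{(u)}\precsim_uv^{1/2-1/u}\|\xi\|,\qquad2<u<\infty.
\]
\end{lem}

\begin{proof}
Write $\xi_n=z_n\xi=\Lambda(a_n)$ with $\|a_n\|\le v^{1/2}\|\xi_n\|$. Fix $\zeta\in C_c^\infty(0,\infty)$ equal to $1$ on $[1,2]$. For $w\in\mathbb{C}$, let $h_w$ be the Schwartz function with
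\[
y^{iw}\zeta(y)=\int_{\mathbb{R}}h_w(t)y^{it}\,dt,\qquad y>0.
\]
The map $w\mapsto h_w\in L_1(\mathbb{R})$ is entire. Hence so is
\[
a_n(w):=2^{inw}\int_{\mathbb{R}}h_w(t)2^{-int}\sigma_t(a_n)\,dt.
\]
Moreover $a_n(w)\in\n_\omega$ and $\Lambda(a_n(w))=\nabla^{iw}\zeta(2^{-n}\nabla)\xi_n=\nabla^{iw}\xi_n$. As $\Lambda$ is injective, $a_n(w)=\sigma_w(a_n)$ for real $w$. Thus $a_n$ is entire for $\sigma$, and this equality holds for all $w$.

Put $b_n=\sigma_{i/u}(a_n)^*$. Since $\nabla^{-1/u}\xi_n\in\Dom\nabla^{1/2}$, we have $b_n\in\n_\omega$, and
\begin{align*}
\|b_n\|&\le\|h_{i/u}\|_1\,2^{-n/u}v^{1/2}\|\xi_n\|,\\
\|\Lambda(b_n)\|&=\|\nabla^{1/2-1/u}\xi_n\|\le2\cdot2^{-n/u}2^{n/2}\|\xi_n\|.
\end{align*}
Let $\eps=\min\{1/u,1/2-1/u\}$ and $1/u_\pm=1/u\pm\eps$. Lemma \ref{lem:basic}(1) yields
\[
\|\Lambda(b_n)\|_{(u_\pm)}\precsim_uv^{1/2-1/u}\|\xi_n\|\,(2^{-n}v)^{\mp\eps}.
\]
By \eqref{eq:commute}, the measurable operator $D^{1/u}b_n^*$ extends the measurable operator $a_nD^{1/u}$, so the two coincide. That is, $(a_nD^{1/u})^*=b_nD^{1/u}$. Lemma \ref{lem:AO} with $\kappa=-1$ now gives
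\[
\|\xi\|_{(u)}^2=\Big\|\sum_nb_nD^{1/u}\Big\|_u^2\precsim_uv^{1-2/u}\sum_n\|\xi_n\|^2.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:sobolev}
Let $2<q<\infty$ and $1/s=1/2-1/q$. Let $T$ be a positive self-adjoint operator on $H$ such that $\chi_{(t,\infty)}(T)$ has size at most $(A/t)^s$ for all $t>0$. Then $H_{q'}\subset\Dom T$, and
\begin{align}
\|T\xi\|_{(q)}&\le\sqrt{8q}\,A\,\|\xi\|,&&\xi\in\Dom T,\label{eq:sob}\\
\|T\xi\|&\le\sqrt{8q}\,A\,\|\xi\|_{(q')},&&\xi\in H_{q'}.\label{eq:sobdual}
\end{align}
If ``size'' is replaced by ``local size'', the same holds with another constant, depending only on $q$, in place of $\sqrt{8q}$.
\end{prop}

\begin{proof}
We may assume $A=1$. Put $E_k=\chi_{(2^{-k},2^{1-k}]}(T)$ and $v_k=2^{sk}$. The vectors $\xi$ with $E_kz_n\xi=0$ for all but finitely many $(k,n)$ form a core for $T$ in the local case. In the other case we use the core of vectors with $E_k\xi=0$ for all but finitely many $k$. Since $\iota_q$ is closed, it suffices to prove \eqref{eq:sob} on these cores.

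Write $T\xi=\sum_k\eta_k$ with $\eta_k=TE_k\xi$. Then $\|\eta_k\|\le2^{1-k}\|E_k\xi\|$, and $\eta_k$ is in the range of $\chi_{(2^{-k},\infty)}(T)$, which has size at most $v_k$. Take $\eps=\min\{1/q,1/s\}$. By \eqref{eq:nik},
\[
\|\eta_k\|_{(q_\pm)}\le v_k^{1/s\mp\eps}\,2^{1-k}\|E_k\xi\|=2\|E_k\xi\|\,v_k^{\mp\eps}.
\]
Since $s,q>2$, we have $s\eps\ge2/q$. Lemma \ref{lem:AO} with $\kappa=s$ gives
\[
\|T\xi\|_{(q)}^2\le4(1+3q/2)\sum_k\|E_k\xi\|^2\le8q\|\xi\|^2.
\]
In the local case, halve $\eps$ so that $2<q_\pm<\infty$, and use Lemma \ref{lem:local} in place of \eqref{eq:nik}.

Now let $\xi\in H_{q'}$, and let $C$ be the constant obtained in \eqref{eq:sob}. For $\eta\in\Dom T$,
\[
|\langle\xi,T\eta\rangle|\le\|\xi\|_{(q')}\|T\eta\|_{(q)}\le C\|\xi\|_{(q')}\|\eta\|.
\]
Hence $\xi\in\Dom T^*=\Dom T$, and \eqref{eq:sobdual} follows.
\end{proof}

\section{The proofs and examples}\label{sec:proof}

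\subsection{Fourier multipliers}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $x=w|x|$ be the polar decomposition, and put
\[
T_1=J_\varphi|x^*|^\beta J_\varphi,\qquad T_2=J_\varphi|x|^{1-\beta}J_\varphi,
\]
where a zeroth power is the identity. Suppose $q>2$. Then $s=r/(1-\beta)$ satisfies $1/s=1/2-1/q$, and \eqref{eq:weak} gives
\[
\varphi\big(\chi_{(t,\infty)}(|x|^{1-\beta})\big)\le\big(\|x\|_{r,\infty}^{1-\beta}/t\big)^s,\qquad t>0.
\]
By Lemma \ref{lem:size} and \eqref{eq:sob}, the map $\xi\mapsto\iota_q(T_2\xi)$ extends from $\Dom T_2$ to an operator
\[
V_2:H\to L_q(\hG,\hp),\qquad\|V_2\|\le\sqrt{8q}\,\|x\|_{r,\infty}^{1-\beta}.
\]
If $p<2$, argue in the same way with $|x^*|^\beta$, using $\beta/r=1/2-1/p'$ and \eqref{eq:sobdual}. We find that $H_p\subset\Dom T_1$, and that $\iota_p(\xi)\mapsto T_1\xi$ extends to
\[
V_1:L_p(\hG,\hp)\to H,\qquad\|V_1\|\le\sqrt{8p'}\,\|x^*\|_{r,\infty}^\beta.
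\]
If $q=2$ or $p=2$, the corresponding $T_i$ is the identity and these assertions are trivial.

Let $e_j=\chi_{[0,j]}(|x|)$ and $U_j=J_\varphi e_jw^*J_\varphi$. The range of $U_j$ lies in $\Dom T_2$, and $w^*|x^*|^\beta\subset|x|^\beta w^*$. Hence $m_{x_j}\xi=T_2U_jT_1\xi$ for $\xi\in H_p$. As a map from $L_p$ to $L_q$, therefore, $m_{x_j}=V_2U_jV_1$. The $U_j$ converge strongly to the contraction $U=J_\varphi w^*J_\varphi$. So $m_x=V_2UV_1$, and $\|m_x\|\le\|V_1\|\|V_2\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kac}]
By Example \ref{ex:kac}, $z_n$ is central in $\M$, so $J_\varphi z_nJ_\varphi=z_n$. For $q>2$ and $t>0$ we get
\[
\chi_{(t,\infty)}(T_2)z_n=z_n\chi_{(t,\infty)}(T_2)=J_\varphi\chi_{(t,\infty)}(|xz_n|^{1-\beta})J_\varphi.
\]
By Lemma \ref{lem:size}, $\chi_{(t,\infty)}(T_2)$ has local size at most $(A/t)^s$, where $A=\sup_n\|xz_n\|_{r,\infty}^{1-\beta}$. The same reasoning applies to $T_1$. The preceding proof now goes through with the local version of Proposition \ref{prop:sobolev}.
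\end{proof}

Corollary \ref{cor:group} is the case $\M=L_\infty(G,\mu)$ of the two theorems.

\begin{rem}\label{rem:left}
If $\varphi$ is a trace, Lemma \ref{lem:size} also holds for $e$ in place of $J_\varphi eJ_\varphi$. Indeed, for $\xi=e\xi\in L_2(\M,\varphi)$ take $\rho=\varphi(\,\cdot\,\xi)$, whose norm is $\|e\xi\|_1\le\varphi(e)^{1/2}\|\xi\|_2$. The proof above then applies to $\F(y)\mapsto\F(xy)$. Both versions of Theorem \ref{thm:zhang} are thus recovered.
\end{rem}

\begin{rem}
Zhang's question leaves the embedding open. By \eqref{eq:Dlambda}, for $0\le\theta\le1$ the map
\[
m_\phi^\theta:D^{\theta/p}\lambda(f)D^{(1-\theta)/p}\mapsto D^{\theta/q}\lambda(\phi f)D^{(1-\theta)/q}
\]
is our multiplier with symbol $\delta^{-\theta/r}\phi$. On $G_n$ the function $\delta$ is constant up to a factor $2$. The second estimate of Corollary \ref{cor:group} therefore gives
\[
\|m_\phi^\theta\|\precsim_{p,q}\|\phi\|_{L_{r,\infty}(G,\delta^{-\theta}\mu)}.
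\]
This covers the symmetric embedding $\theta=1/2$. If $\theta\ne0$ and $G$ is not unimodular, the measure $\delta^{-\theta}\mu$ cannot be replaced by $\mu$. Indeed, left translation of a symbol conjugates our multiplier by left multiplication by $\lambda_g$. So passing from $\phi$ to $\phi(g^{-1}\cdot)$ multiplies $\|m^\theta_\phi\|$ by $\delta(g)^{-\theta/r}$, while it preserves the $\mu$-distribution of $\phi$.
\end{rem}

\begin{example}[Compact quantum groups]
Let $\hG$ be any compact quantum group, so that $\hp$ is a state. H\"older's inequality and \eqref{eq:duality} give $\|\xi\|_{(p)}\le\|\xi\|\le\|\xi\|_{(q)}$. As in \cite[Theorem 1.5]{Zha}, we apply Theorem \ref{thm:main} with one exponent equal to $2$. For $1<p<\infty$, $p\ne2$ and $1/p^*=|1/2-1/p|$, this yields
\[
\|m_x:L_p(\hG,\hp)\to L_p(\hG,\hp)\|\precsim_p\max\{\|x\|_{p^*,\infty},\|x^*\|_{p^*,\infty}\},
\]
with no Kac type assumption.
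\end{example}

\begin{example}[Quantum $SU(2)$]\label{ex:su}
In a Kac algebra, the $z_n$ are the dyadic spectral projections of the Radon--Nikodym derivative of $\varphi$ with respect to $\psi$. Read in this way, Theorem \ref{thm:kac} does not extend to all quantum groups.

Let $\hG=SU_\nu(2)$ with $0<\nu<1$; see \cite[Chapter 4]{KS} for the facts below. Then $\M=\bigoplus_{k\ge0}M_{k+1}$, and
\[
\varphi=\sum_k\mathrm{Tr}(Q_k)\mathrm{Tr}(Q_k\,\cdot\,),\qquad\psi=\sum_k\mathrm{Tr}(Q_k)\mathrm{Tr}(Q_k^{-1}\,\cdot\,),
\]
where $Q_k$ has eigenvalues $\nu^k,\nu^{k-2},\dots,\nu^{-k}$. Let $e_k$ be the eigenprojection for $\nu^k$, and let $x=\sum_ke_k$. We have $\varphi(e_k)\le(1-\nu^2)^{-1}$, and the derivative $\bigoplus_kQ_k^2$ equals $\nu^{2k}$ on $e_k$. So the localized weak norms of $x$ are uniformly bounded.

Let $c$ be the standard off-diagonal generator of $SU_\nu(2)$. It is normal and fixed by the modular group. Its distribution is rotation invariant, is supported in the closed unit disc, and gives mass $1-\nu^2$ to the unit circle. The range of $m_{e_k}$ is spanned by an extreme row or column of the irreducible representation of dimension $k+1$. It thus contains $\widehat\Lambda(c^k)$ or $\widehat\Lambda(c^{*k})$, since the off-diagonal corner entries are multiples of $c^k$ and $c^{*k}$. One alternative, say the first, holds for all $k$ in a set $A\subset\{1,\dots,N\}$ with $|A|\ge N/2$. Then $\xi=\sum_{k\in A}\widehat\Lambda(c^k)$ is fixed by $m_x$, and
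\[
\|\xi\|\le N^{1/2},\qquad N^{1-1/q}\precsim\Big\|\sum_{k\in A}z^k\Big\|_{L_q(\mathbb{T})}\precsim_\nu\|\xi\|_{(q)}.
\]
Hence $m_x$ is not an $L_2$-$L_q$ multiplier for any $q>2$.
\end{example}

\subsection{The order of the constant}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
For real bounded $\phi$, \eqref{eq:duality} shows that $m_\phi$ has the same norm from $L_p$ to $L_q$ as from $L_{q'}$ to $L_{p'}$. So we may assume $p'\le q$. Set $L=\lfloor p'\rfloor$ and $n=\lfloor q/L\rfloor$. Then $L\ge p'/2$ and $q/2\le nL\le q$.

Let $B_j=2^{-j}\Z_2$, where $\Z_2$ is the ring of $2$-adic integers, and normalize $\mu$ so that $\mu(B_j)=2^j$. Let $g$ be the generator of $\Z$ with $g^{-1}B_jg=B_{j+1}$. Then $\delta(g)=2$. The operators $P_j=2^{-j}\lambda(1_{B_j})$ are decreasing projections, fixed by the modular group, with $\hp(P_j)=2^{-j}$. Put
\[
d=DP_0,\qquad Q=P_0-P_1,\qquad S_k=P_0\lambda_{g^k}=\lambda_{g^k}P_k\quad(k\ge0).
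\]
Then $\tr d=1$ and $S_k\in P_0\widehat\M P_0$. Using \eqref{eq:Dlambda}, we have
\begin{equation}\label{eq:S}
S_jS_k=S_{j+k},\qquad S_kd^\alpha=2^{-k\alpha}d^\alpha S_k,\qquad P_0\lambda(1_{g^kB_j})=2^jS_k\quad(\text{if }j\le k).
\end{equation}
For $1\le j\le nL$ let $F_j=g^{L\lceil j/L\rceil}B_j$, and define
\[
\phi=\sum_{j=1}^{nL}2^{-j/r}1_{F_j},\qquad f=\sum_{l=1}^n2^{-lL/p'}1_{F_{lL}},\qquad Y=\sum_{l=1}^nS_{lL}.
\]
The sets $F_j$ increase within each block $(l-1)L<j\le lL$. Sets from different blocks are disjoint.

\emph{The symbol.} If $p'<4$, then $L\le3$. If $p'\ge4$, then $1/r\ge1/2$. In both cases $\sum_{i=0}^{L-1}2^{-i/r}\le4$. So at each point of its support $\phi\le4\cdot2^{-j/r}$, where $F_j$ is the first set containing that point. Since $\mu(F_j)=2^j$, we get $\mu(\phi>t)\le2(4/t)^r$. Thus $\|\phi\|_{r,\infty}\le8$.

\emph{The test function.} We have $\lambda(f)=\sum_l2^{lL/p}S_{lL}$, so $\iota_p(f)=d^{1/p}Y$ by \eqref{eq:corner} and \eqref{eq:S}. The vectors $d^{1/2}S_k=\iota_2(2^{-k/2}1_{g^kB_k})$ are orthonormal. By H\"older's inequality,
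\[
\|f\|_{(p)}\le\|d^{1/2}Y\|_2=\sqrt n.
\]

\emph{The image.} Since $1-1/r=1/p'+1/q$, \eqref{eq:S} gives
\[
P_0\lambda(\phi f)=\gamma\sum_{l=1}^n2^{lL/q}S_{lL},\qquad\gamma=\sum_{i=0}^{L-1}2^{-i(1/p'+1/q)}\ge\frac L4.
\]
Hence $\|\phi f\|_{(q)}\ge\gamma\|d^{1/q}Y\|_q$. The operators $QS_k=\lambda_{g^k}(P_k-P_{k+1})$ are partial isometries with final projection $Q$ and mutually orthogonal initial projections. So $R=\sum_{i=0}^{n-1}QS_{iL}$ has norm $\sqrt n$. Moreover,
\[
Rd^{1/q}Y=d^{1/q}\sum_mw_mQS_{mL},\qquad w_m=\sum_{\substack{i+l=m\\0\le i<n,\ 1\le l\le n}}2^{-iL/q},
\]
and $w_m\ge m/2$ for $1\le m\le n$. It follows that
\[
\sqrt n\,\|d^{1/q}Y\|_q\ge\|d^{1/q}Q\|_q\Big(\sum_mw_m^2\Big)^{1/2}\ge2^{-1/q}\Big(\frac{n^3}{12}\Big)^{1/2}\ge\frac{n^{3/2}}5.
\]
Altogether,
\[
\frac{\|\phi f\|_{(q)}}{\|f\|_{(p)}}\ge\frac{L\sqrt n}{20}\ge\frac{\sqrt{p'q}}{40}\ge\frac{\sqrt{p'q}}{320}\,\|\phi\|_{r,\infty}.\qedhere
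\]
\end{proof}

\subsection{Hausdorff--Young and Paley-type inequalities}

\begin{proof}[Proof of Theorem \ref{thm:HY}]
(1) Let $1/s=1/2-1/q$. On $\{f\ne0\}$ put $\phi(g)=\mu(|f|\ge|f(g)|)^{-1/s}$ and $h=f/\phi$, and let both vanish elsewhere. Then $\|\phi\|_{s,\infty}\le1$. For almost every $t$ with $f^*(t)>0$, the number $\mu(|f|\ge f^*(t))$ equals $t$, unless $t$ lies in a maximal interval $(a,b)$ of constancy of $f^*$, where it equals $b$. Since $2/s<1$, we have $(b-a)b^{2/s}\le2\int_a^bt^{2/s}dt$. Hence
\[
\|h\|_2^2\le2\int_0^\infty t^{2/s}f^*(t)^2\,dt=2\|f\|_{q',2}^2.
\]
Apply Lemma \ref{lem:size} and \eqref{eq:sob} with $T$ the multiplication by $\phi$ and $\xi=h$. This gives the first estimate. For the second, factor each $f1_{G_n}$ separately and use the local version of \eqref{eq:sob}.

(2) Let $F$ be a compact neighbourhood of the identity. Choose $g$ with $b=\delta(g)\ge2$ so large that the sets $F_k=Fg^k$ are disjoint. For signs $\epsilon_k$ and $1<a<\infty$, put
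\[
f_{a,\epsilon}=\sum_{k=1}^N\epsilon_kb^{-k/a}1_{F_k}.
\]
The measures $\mu(F_k)=b^k\mu(F)$ grow geometrically, so $\|f_{a,\epsilon}\|_{a,u}\precsim N^{1/u}$, uniformly in $N$ and $\epsilon$. Since $\lambda(1_{F_k})=b^k\lambda(1_F)\lambda_{g^k}$, \eqref{eq:Dlambda} gives
\[
\iota_q(f_{q',\epsilon})=X\sum_{k=1}^N\epsilon_k\lambda_{g^k},\qquad X=\lambda(1_F)D^{1/q}\ne0.
\]
The average of $\iota_q(f_{q',\epsilon})\iota_q(f_{q',\epsilon})^*$ over all signs is $NXX^*$. By the triangle inequality in $L_{q/2}$, some $\epsilon$ satisfies
\begin{equation}\label{eq:lower}
\|f_{q',\epsilon}\|_{(q)}\ge N^{1/2}\|X\|_q.
\end{equation}
The inequality in (2) would force $N^{1/2}\precsim N^{1/u}$, which is false for $u>2$.

(3) Put $q=p'$. By H\"older's inequality on $G$ and \eqref{eq:duality}, the Paley-type inequality would imply $\|\phi h\|_{(q)}\precsim\|\phi\|_{s,\infty}\|h\|_{L_q(G)}$ for integrable simple functions $\phi,h$. Take $\phi=|f_{s,\epsilon}|$ and $h=f_{q,\epsilon}$. Since $1/s+1/q=1/q'$, we have $\phi h=f_{q',\epsilon}$. Then \eqref{eq:lower} gives $N^{1/2}\precsim N^{1/q}$, a contradiction.
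\end{proof}

\subsection{Remarks}
When $\varphi$ is a trace, in particular for all groups, Theorem \ref{thm:main} contains the strong $L_r$ bound given by complex interpolation, up to the constant. For non-tracial $\varphi$ we still have $\|x\|_{r,\infty}^r\le\varphi(|x|^r)$. In that case, however, we do not claim that \eqref{eq:weak} is a quasi-norm, or that it is dominated by a Haagerup $L_r$-norm of $x$.

Example \ref{ex:su} leaves a natural question. Proposition \ref{prop:sobolev} allows localization along $\widehat\nabla$ on any quantum group, but in general $\widehat\nabla$ involves the scaling group and is not affiliated with $\M$. Is there a condition on $x$, expressed through the Haar weights and the scaling group, that contains both Theorem \ref{thm:main} and Theorem \ref{thm:kac}?

\end{document}
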